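\documentclass{amsproc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\begin{document}
\title[Presenting fundamental groups of Peano continua]{The fundamental groups of Peano continua are the groups presented over the Cantor earring group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be the fundamental group of the Cantor earring, an arc carrying a null sequence of loops that accumulate on a Cantor set. We prove that a group is the fundamental group of a Peano continuum if and only if it is obtained from $\Gamma$ by equating two endomorphisms. The same characterization holds for fundamental groups with the quotient topology, and the continuum can always be taken in $\mathbb{R}^4$ and of dimension at most two. Along the way we answer a question of Brazas.
\end{abstract}

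\maketitle

\section{Introduction}

Let $L(X)$ be the space of based loops in a pointed metric space $X$, with the uniform metric. The map $L(X)\rightarrow\pi_1(X)$ gives the fundamental group a quotient topology \cite{BF}. Fabel \cite{Fabel} showed that multiplication can be discontinuous in this topology, even when $X$ is the Hawaiian earring $HE$. This leaves the problem of saying which objects do arise. Already without the topology there is a basic question: which groups are fundamental groups of Peano continua?

For countable groups the answer is known. By Shelah's theorem \cite{Shelah} and its refinements \cite{CC,DV}, they are the finitely presented groups. If local connectivity is dropped, every countable group occurs \cite{Virk}. For uncountable groups there are various necessary conditions (see \cite{Corson}), but we know of no earlier characterization.

We give one in Theorem \ref{main}. A group is finitely presented exactly when it is obtained by equating two homomorphisms between free groups of finite rank. For Peano continua the part of these free groups is played by a single group $\Gamma$, an explicit subgroup of $\pi_1(HE)$. The fundamental groups of Peano continua are exactly the groups
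\[
\langle\,\Gamma\mid\phi(g)=\psi(g)\text{ for all }g\in\Gamma\,\rangle ,
\]
where $\phi$ and $\psi$ are arbitrary endomorphisms of $\Gamma$. This condition is purely algebraic, yet the presentation also determines the quotient topology. It follows that every such group, with its topology, is realized in $\mathbb{R}^4$ by a Peano continuum of dimension at most two.

Even the existence of generators in this sense has been in question. Brazas asked whether every Peano continuum receives a $\pi_1$-surjective map from a one-dimensional Peano continuum. Call, Kennedy, Kent and Starr \cite[Question 1.1]{CKKS} record the question. They answer it for spaces obtained by attaching a null sequence of circles to a simply connected, locally simply connected Peano continuum. Theorem \ref{resolve} answers it in general. With the Menger curve as domain, surjectivity alone appears also to follow from the universal maps of Dranishnikov \cite{Dran}. Here the domain is planar and is wild only on a Cantor set, and, most importantly, we determine the kernel.

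Three ideas come from earlier work. A theorem of Eda \cite{Eda} lets us pass from endomorphisms to continuous maps. Recording relations by a fiber product goes back to Mihailova \cite{Mih}. The embedding in $\mathbb{R}^4$ is in the spirit of Stallings' theorem on embedding complexes up to homotopy type (see \cite{DR}).

The group $\Gamma$ can be replaced by the fundamental group of the Menger curve or of the Sierpi\'nski carpet, but not by $\pi_1(HE)$ (Remark \ref{other}). We do not know whether $\psi$ can always be taken to be the identity.

\section{Main result and implications}

A \textbf{Peano continuum} is a metric space which is a continuous image of $[0,1]$. It is locally path connected, and it is a finite union of arbitrarily small Peano continua. A finite union of Peano continua has finitely many components, and each is a Peano continuum.

Let $C\subset[0,1]$ be the middle thirds Cantor set. The closed intervals appearing in its construction are the \emph{basic intervals}, and the components of $[0,1]\setminus C$ are the \emph{gaps}. Let $I_1,I_2,\dots$ be the closed middle thirds of the gaps, and let $R_n\subset\mathbb{C}$ be the upper semicircle with the same endpoints as $I_n$. The \textbf{Cantor earring} is the one-dimensional Peano continuum
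\[
CE=[-1,1]\cup\bigcup_{n\geq1}R_n ,
\]
based at $p=-1$. We call $[-1,1]$ its \emph{axis}, and we put $\Gamma=\pi_1(CE,p)$.

Collapsing the axis maps $CE$ onto $HE$. This embeds $\Gamma$ in $\pi_1(HE)$, because both groups inject into the same inverse limit of free groups \cite{CC}. Thus the elements of $\Gamma$ can be written as infinite words in the letters $R_n$. We will not need this description.

Paths are concatenated by juxtaposition, and $\bar\alpha$ is the reverse of $\alpha$. When a pointed subspace is joined to the base point by a specified path, we use that path to read its loop classes in the larger space. Homotopy equivalences and changes of base point preserve the quotient topology \cite{BF}.

We use the following theorem of Eda \cite[Theorem 1.2]{Eda}: \emph{every homomorphism between the fundamental groups of one-dimensional Peano continua is induced by a continuous map followed by a change of base point.} The change of base point can be absorbed by redefining the map on $[-1,0]$. Hence every endomorphism of $\Gamma$ is induced by a based map $CE\rightarrow CE$.

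Say that a based map $f:Y\rightarrow X$ \textbf{lifts sequences} if, whenever $\gamma_k\rightarrow\gamma_\infty$ in $L(X)$, there are $\lambda_k\rightarrow\lambda_\infty$ in $L(Y)$ with $f_*[\lambda_k]=[\gamma_k]$ for $k=\infty$ and for all large $k$. This property is preserved by composition, and it holds if $f$ has a based right homotopy inverse.

\begin{remark}\label{quot}
If $f$ lifts sequences, then $f_*$ is a surjective quotient map. (Constant sequences give surjectivity. Suppose $f_*^{-1}(S)$ is closed, $[\gamma_k]\in S$ and $\gamma_k\rightarrow\gamma_\infty$. Then $[\lambda_\infty]\in f_*^{-1}(S)$, so $[\gamma_\infty]\in S$. Hence $S$ is closed.)
\end{remark}

\begin{remark}\label{diag}
Let $H$ be a group, and let $P\leq H\times H$ contain the diagonal. Then $N=\{n:(n,1)\in P\}$ is normal in $H$, and $(g,g')\in P$ if and only if $gN=g'N$. In particular $P$ is an equivalence relation. (Conjugate and multiply by diagonal elements.)
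\end{remark}

\begin{remark}\label{subdiv}
Let a Peano continuum $X$ be covered by the interiors of finitely many pointed path connected sets $X_i$, each joined to the base point by a path. Suppose $\gamma_k\rightarrow\gamma_\infty$ in $L(X)$. Then there are indices $i_1,\dots,i_m$, elements $b_0,\dots,b_m\in\pi_1(X)$, and convergent sequences $\gamma_{j,k}\rightarrow\gamma_{j,\infty}$ in $L(X_{i_j})$ such that
\[
[\gamma_k]=b_0[\gamma_{1,k}]b_1\cdots[\gamma_{m,k}]b_m
\]
for $k=\infty$ and for all large $k$.
\end{remark}

\begin{proof}
Choose $0=\tau_0<\dots<\tau_m=1$ so that $\gamma_\infty[\tau_{j-1},\tau_j]$ lies in the interior of some $X_{i_j}$. Choose paths $\eta_{j,k}$ from $\gamma_\infty(\tau_j)$ to $\gamma_k(\tau_j)$ whose diameters tend to $0$, constant if $k=\infty$ or $j\in\{0,m\}$. Fix paths $\alpha_j,\beta_j$ in $X_{i_j}$ from its base point to $\gamma_\infty(\tau_{j-1})$ and $\gamma_\infty(\tau_j)$. For large $k$ the loop
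\[
\gamma_{j,k}=\alpha_j\,\eta_{j-1,k}\,(\gamma_k|_{[\tau_{j-1},\tau_j]})\,\bar\eta_{j,k}\,\bar\beta_j
\]
lies in $X_{i_j}$. The paths $\eta_{j,k}$ cancel in the product, so the correcting factors $b_j$ do not depend on $k$.
\end{proof}

The next remark splits a Peano continuum as a finite graph of Peano continua.

\begin{remark}\label{split}
Let $A,B$ be disjoint closed subsets of a pointed Peano continuum $(X,x)$. There are finitely many pointed Peano subcontinua $(X_i,x_i)$, paths $\sigma_i$ from $x$ to $x_i$, and finitely many loops $\ell$ at $x$ with the following properties.
\begin{enumerate}
\item[(a)] Each $X_i$ misses $A$ or misses $B$, and the interiors of the $X_i$ cover $X$.
\item[(b)] Let $F$ be the free group on the loops $\ell$, and let $H$ be the free product of $F$ and the groups $\pi_1(X_i,x_i)$. The natural homomorphism $H\rightarrow\pi_1(X,x)$ is onto.
\item[(c)] Its kernel is normally generated by finitely many families of relations
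\[
[a\gamma\bar a]=\omega\,[b\gamma\bar b]\,\omega^{-1}\qquad(\gamma\in L(Q)).
\]
In each family, $(Q,q)$ is a pointed Peano continuum in some $X_i\cap X_j$. The path $a$ runs in $X_i$ from $x_i$ to $q$, and $b$ runs in $X_j$ from $x_j$ to $q$. The element $\omega\in F$ maps to $[\sigma_ia\bar b\bar\sigma_j]$.
\end{enumerate}
\end{remark}

\begin{proof}
Let $\theta:X\rightarrow[0,1]$ be continuous, equal to $0$ on $A$ and to $1$ on $B$. Write $X$ as a finite union of Peano continua, called pieces, on each of which $\theta$ varies by less than $1/3$. Let $X^0$ be the union of the pieces meeting $\{\theta\leq2/3\}$, and let $X^1$ be the union of those meeting $\{\theta\geq1/3\}$. Then $X^0$ misses $B$, $X^1$ misses $A$, and their interiors cover $X$.

Suppose $y$ lies in a piece of the first kind and in a piece of the second kind. If $\theta(y)\leq2/3$, the second piece is of both kinds. Otherwise the first piece is of both kinds. So $X^0\cap X^1$ is also a finite union of pieces.

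Let the $X_i$ be the components of $X^0$ and those of $X^1$, indexed separately. They are the vertices of a finite connected graph whose edges are the components $Q$ of $X^0\cap X^1$. Choose base points, with $x_{i_0}=x$ for some $i_0$, and choose paths $a,b$ for each edge. Choose a spanning tree, and let $\sigma_i$ follow it from $x$ to $x_i$ along the paths $a\bar b$ and their reverses. For an edge in the spanning tree put $\omega=1$. For each other edge take $\ell=\sigma_ia\bar b\bar\sigma_j$ and $\omega=\ell$. Now (b) and (c) are the usual presentation of the fundamental group of a graph of spaces. It is given by the groupoid van Kampen theorem \cite[6.7.2]{Brown}, applied to $X^0$ and $X^1$.
\end{proof}

We will iterate this splitting infinitely often. Let $T$ be a rooted tree in which every node has a finite, nonzero number of children. Write $\varnothing$ for the root and $|s|$ for the distance from $s$ to the root. Given disjoint pointed Peano continua $(K_s,o_s)$, $s\in T$, attach an arc $e_t$ from $o_s$ to $o_t$ whenever $t$ is a child of $s$. Give $K_s$ and $e_s$ diameter at most $2^{-|s|}$, let distances add across the points $o_s$, and complete. The completion adds one point, an \emph{end}, for each infinite branch.

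The result is a Peano continuum $Z$, based at $o_\varnothing$, which we call a \textbf{tree of continua}. It is a \textbf{tree of circles} if each $K_s$ is a wedge of finitely many, possibly zero, circles. Let $Z_s$ be the subcontinuum consisting of $K_s$ and everything beyond it, based at $o_s$. The sets $Z_s$ along a branch form a neighborhood basis at its end.

A family $(V_s)_{s\in T}$ of compact sets in a metric space \textbf{shrinks} if $V_t\subset V_s$ for each child $t$ of $s$, and the intersection along every branch is a single point. By compactness and K\"onig's lemma, $\max_{|s|=n}\operatorname{diam}V_s\rightarrow0$. The family $(Z_s)$ shrinks.

\begin{remark}\label{extend}
Suppose $(V_s)$ shrinks. Consider a map, or a homotopy, defined continuously on $Z$ minus its ends. If it carries $K_s$ and the arcs $e_t$ leaving $o_s$ into $V_s$ for every $s$, then it extends continuously over $Z$ and carries $Z_s$ into $V_s$. (Send each end to the intersection point of the $V_s$ along its branch.)
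\end{remark}

Suppose $(V_s)$ shrinks and $g$ is a map on $Z$ with $g(Z_s)\subset V_s$ for all $s$. Base $V_s$ at $g(o_s)$. An \textbf{expansion} of $a\in\pi_1(V_s)$ is an equation in $\pi_1(V_s)$ of the form
\[
a=g_*(z_0)\,a_1\,g_*(z_1)\cdots a_m\,g_*(z_m).
\]
Here $z_j\in\pi_1(Z_s)$, and $a_j\in\pi_1(V_{t_j})$ for some child $t_j$ of $s$. The element $a_j$ is read in $\pi_1(V_s)$ along $g(e_{t_j})$. We call the $a_j$ the \emph{remainders}.

\begin{remark}\label{limit}
Suppose $a\in\pi_1(V_s)$ has an expansion, each of its remainders has an expansion, and so on indefinitely. Then $a=g_*[\lambda]$ for some $\lambda\in L(Z_s)$.
\end{remark}

\begin{proof}
We may assume $s=\varnothing$. Regard $a$ as the remainder of depth $0$. We construct loops $\lambda_n$ in $Z$, loops $\gamma_n$ in $V_\varnothing$, and a finite family $\mathcal{J}_n$ of disjoint closed intervals, one for each remainder of depth $n$. If $J\in\mathcal{J}_n$ corresponds to $a'\in\pi_1(V_t)$, then $\lambda_n$ will equal $o_t$ on $J$, and $\gamma_n|_J$ will be a loop in $V_t$ representing $a'$. Outside these intervals we will have $\gamma_n=g\lambda_n$. Start with $\mathcal{J}_0=\{[0,1]\}$.

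To pass from $n$ to $n+1$, change nothing outside the intervals of $\mathcal{J}_n$. On such an interval $J$, use the expansion $a'=g_*(z_0)a_1\cdots a_mg_*(z_m)$. Let $\lambda_{n+1}|_J$ run through a loop representing $z_0$, cross $e_{t_1}$, pause on a new interval, return along $e_{t_1}$, run through $z_1$, and so on. The pauses form $\mathcal{J}_{n+1}$. Let $\gamma_{n+1}$ represent the new remainders on the pauses and equal $g\lambda_{n+1}$ elsewhere. The expansion gives a homotopy from $\gamma_n$ to $\gamma_{n+1}$ which keeps each $J$ in its set $V_t$ and is stationary outside the interiors of these intervals.

After stage $n$, all changes occur on the intervals $J\in\mathcal{J}_n$, and they keep $J$ in $Z_t$ and in $V_t$ respectively. Both families shrink. Hence $\lambda_n$ converges uniformly to a loop $\lambda$, and $\gamma_n\rightarrow g\lambda$. For the same reason the homotopies, performed on the time intervals $[1-2^{-n},1-2^{-n-1}]$, extend continuously to time $1$. Thus $\gamma_0\simeq g\lambda$.
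\end{proof}

\begin{remark}\label{retract}
For every tree of circles $Y$ there are based maps $j:Y\rightarrow CE$ and $r:CE\rightarrow Y$ such that $rj$ is based homotopic to the identity.
\end{remark}

\begin{proof}
Choose basic intervals $\Delta_s$ recursively, with $\Delta_\varnothing=[0,1]$. For the children $t$ of $s$, the $\Delta_t$ are to be disjoint and to lie in the interior of $\Delta_s$. They are also to miss enough of the intervals $I_n\subset\Delta_s$ that we can assign a different one of the missed intervals to each circle of $K_s$. Enlarge each $\Delta_t$ slightly on both sides to an interval $\Delta_t^+$, staying in the adjacent gaps and stopping short of their middle thirds.

Let $r$ send $[-1,0]$ to $o_\varnothing$ and $\Delta_s\setminus\bigcup_t\Delta_t^+$ to $o_s$. Let it send both components of $\Delta_t^+\setminus\Delta_t$ along $e_t$, and send the intersection of the $\Delta_s$ along a branch to the end of that branch. Then $r$ is constant on every $I_n$. Let $r$ wrap $R_n$ once around the circle to which $I_n$ is assigned, and let it be constant on $R_n$ if $I_n$ is unassigned. The part of $CE$ over $\Delta_s$ goes into $Y_s$, so $r$ is continuous.

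Let $j$ send $o_\varnothing$ to $p$, every other $o_s$ to the left endpoint of $\Delta_s$, and the arcs $e_t$ to segments of the axis. Let it send a circle of $K_s$ along the axis to the assigned $R_n$, across $R_n$, and back along the axis. Extend $j$ by Remark \ref{extend}.

The map $rj$ fixes every $o_s$. Deleting the circles from $Y_s$, but keeping their base points, leaves a contractible dendrite. So $rj$ sends each arc or circle leaving $o_s$ to a path homotopic to it in $Y_s$, relative to its endpoints. Remark \ref{extend} assembles these homotopies.
\end{proof}

We can now produce generators and relations for an arbitrary Peano continuum.

\begin{theorem}\label{resolve}
For every pointed Peano continuum $X$ there are a based map $h:CE\rightarrow X$ and endomorphisms $\phi,\psi$ of $\Gamma$ such that $h_*:\Gamma\rightarrow\pi_1(X)$ is a surjective quotient map and
\[
\{(g,g')\in\Gamma\times\Gamma:h_*g=h_*g'\}=\{(\phi(z),\psi(z)):z\in\Gamma\}.
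\]
\end{theorem}

\begin{proof}
\emph{Generators.} Fix pairs $(A_n,B_n)$, $n\geq0$, of disjoint closed subsets of $X$ such that any two distinct points $x,y$ satisfy $x\in A_n$ and $y\in B_n$ for some $n$. We build a tree $T$ and pointed Peano continua $(X_s,x_s)$, starting with $X_\varnothing=X$. Given $X_s$ with $|s|=n$, apply Remark \ref{split} to $X_s$, $A_n\cap X_s$ and $B_n\cap X_s$. The resulting subcontinua are the $X_t$ for the children $t$ of $s$. By (a), no two points survive along a branch, so $(X_s)$ shrinks.

Let $Y$ be the tree of circles with one circle at $o_s$ for each loop $\ell$ obtained at $s$. Map these circles to the loops $\ell$ and map $e_t$ to $\sigma_t$. Remark \ref{extend} gives a map $f:Y\rightarrow X$ with $f(Y_s)\subset X_s$. By (b), every element of every $\pi_1(X_s)$ has an expansion. So Remark \ref{limit} shows that
\begin{equation}\label{onto}
f_*:\pi_1(Y_s)\rightarrow\pi_1(X_s)\quad\text{is onto for every }s.
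\end{equation}

\emph{The map $f$ lifts sequences.} Suppose $\gamma_k\rightarrow\gamma_\infty$ in $L(X)$. Apply Remark \ref{subdiv} to the cover of $X$ by its children, and use (\ref{onto}) to write $b_j=f_*(z_j)$. This gives expansions of $[\gamma_\infty]$ and of $[\gamma_k]$ for large $k$, all with the same $z_j$ and the same children. Their remainders are represented by convergent sequences of loops, so we can repeat the process on the remainders.

We obtain expansions of $[\gamma_\infty]$ to all depths. Moreover, for each $n$ and all sufficiently large $k$, we obtain expansions of $[\gamma_k]$ to depth $n$ which have the same pattern and the same elements $z_j$. Let $\lambda$ and $\mathcal{J}_n$ be given by the proof of Remark \ref{limit} for $[\gamma_\infty]$. On each $J\in\mathcal{J}_n$, with associated node $t$, replace $\lambda$ by a loop in $Y_t$ whose image represents the corresponding remainder of $[\gamma_k]$. This is possible by (\ref{onto}). The new loop $\lambda_k$ satisfies $f_*[\lambda_k]=[\gamma_k]$, and it lies within $\max_{|t|=n}\operatorname{diam}Y_t$ of $\lambda$. Letting $n$ tend to infinity slowly with $k$, we get $\lambda_k\rightarrow\lambda$.

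Take $r$ and $j$ from Remark \ref{retract}, and put $h=fr$. Then $h$ lifts sequences, so $h_*$ is a surjective quotient map by Remark \ref{quot}. What has been proved so far holds for every Peano continuum, and we will apply it to others below.

\emph{Lifting maps.} Let $W$ be a tree of circles, let $g:W\rightarrow X_s$ be a map, and let $a$ be a path in $X_s$ from $x_s$ to the image of the base point. We claim that there are a based map $\tilde g:W\rightarrow Y_s$ and a homotopy in $X_s$ from $f\tilde g$ to $g$ which moves the base point along $a$.

To each node $w$ of $W$ assign a node $\kappa(w)\in T$ with $g(W_w)\subset X_{\kappa(w)}$, as follows. Put $\kappa(\varnothing)=s$. For a child $w'$ of $w$, let $\kappa(w')$ be a child $t$ of $\kappa(w)$ with $g(W_{w'})\subset X_t$ if there is one. Otherwise put $\kappa(w')=\kappa(w)$. By (a), the cover of $X_{\kappa(w)}$ by its children has a Lebesgue number. So $\kappa$ is not eventually constant on any branch, and the families $(X_{\kappa(w)})$ and $(Y_{\kappa(w)})$ shrink.

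Choose a path $a_w$ in $X_{\kappa(w)}$ from $x_{\kappa(w)}$ to $g(o_w)$, with $a_\varnothing=a$. Let $c$ be an arc of $W$ from $o_w$ to a child vertex $o_{w'}$, or a circle at $o_w$, in which case put $w'=w$. By (\ref{onto}), the path $a_w(gc)\bar a_{w'}$ is homotopic in $X_{\kappa(w)}$, relative to its endpoints, to the image of a path in $Y_{\kappa(w)}$ from $o_{\kappa(w)}$ to $o_{\kappa(w')}$. Define $\tilde g$ on $c$ to be that path. We get a homotopy in $X_{\kappa(w)}$ from $f\tilde gc$ to $gc$ which moves the endpoints along $a_w$ and $a_{w'}$. Remark \ref{extend} extends both $\tilde g$ and the homotopy over $W$. This proves the claim.

\emph{Relations at one node.} Let
\[
P_s\leq\pi_1(Y_s)\times\pi_1(Y_s)=\pi_1(Y_s\times Y_s)
\]
be the group of pairs whose two entries have the same image in $\pi_1(X_s)$.

Consider one of the families (c) obtained at $s$, with data $Q\subset X_t\cap X_{t'}$, $a$, $b$, $\omega$. Choose a tree of circles $W$ and a based $\pi_1$-surjective map $g:W\rightarrow Q$. Apply the claim to get $g':W\rightarrow Y_t$ using the path $a$, and $g'':W\rightarrow Y_{t'}$ using the path $b$. Form $W^+$ by attaching an arc to $W$ at its base point, and base $W^+$ at the free end of this arc. Define based maps $u,v:W^+\rightarrow Y_s$ as follows. The map $u$ is $e_t$ on the arc and $g'$ on $W$. The map $v$ is $\omega e_{t'}$ on the arc and $g''$ on $W$, where $\omega$ is read as a loop in the circles at $o_s$.

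Since $f(\omega)\sigma_{t'}b\simeq\sigma_ta$ in $X_s$, both $fu$ and $fv$ are based homotopic in $X_s$ to the map which is $\sigma_ta$ on the arc and $g$ on $W$.

Let $K'_s$ be the wedge of a copy of $Y_s$ with the finitely many spaces $W^+$ just constructed. Extend $u$ and $v$ by the identity on that copy of $Y_s$. Then $fu$ and $fv$ are based homotopic as maps $K'_s\rightarrow X_s$.

We claim that $P_s$ lies in the subgroup $P'$ generated by $(u,v)_*\pi_1(K'_s)$ and the groups $P_t$ for the children $t$ of $s$. Since $P'$ contains the diagonal, it corresponds to a normal subgroup $N'$ of $\pi_1(Y_s)$ by Remark \ref{diag}. By van Kampen's theorem, $\pi_1(Y_s)$ is the free product of the groups $\pi_1(Y_t)$ and the free group on the circles at $o_s$. The subgroup $N'$ contains the kernel of each $\pi_1(Y_t)\rightarrow\pi_1(X_t)$. By (\ref{onto}), dividing by these kernels gives the group $H$ of (b). Also $N'$ contains $u_*(z)v_*(z)^{-1}$ for all $z\in\pi_1(W^+)$. Because each $g_*$ is onto, these elements give all the relations (c) in $H$. So $N'$ contains the kernel of $\pi_1(Y_s)\rightarrow\pi_1(X_s)$, which proves the claim.

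\emph{All the relations.} Let $Z$ be the tree of the continua $K'_s$, indexed by $T$. Extend $u$ and $v$ to maps $Z\rightarrow Y$ by sending each arc $e_t$ of $Z$ to the arc $e_t$ of $Y$ and applying Remark \ref{extend}. The homotopies on the $K'_s$ lie in the shrinking sets $X_s$. Together with the stationary homotopy on the arcs, they give a based homotopy $fu\simeq fv$ on $Z$. Hence $(u,v)_*\pi_1(Z)\subset P_\varnothing$.

Conversely, consider the map $(u,v):Z\rightarrow Y\times Y$ and the shrinking family $V_s=Y_s\times Y_s$. By the last claim, every element of $P_s$ has an expansion whose remainders lie in the groups $P_t$. Remark \ref{limit} therefore gives
\begin{equation}\label{exact}
(u,v)_*\pi_1(Z)=P_\varnothing .
\end{equation}

\emph{Passing to $\Gamma$.} On the Peano continuum $Z'=CE\vee CE\vee Z$, define maps to $CE$ by
\[
u'=(\mathrm{id},\mathrm{id},ju),\qquad v'=(\mathrm{id},jr,jv).
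\]
Since $rj\simeq\mathrm{id}$ and $fu\simeq fv$, the maps $hu'$ and $hv'$ are based homotopic. So the group $P=(u',v')_*\pi_1(Z')$ consists of pairs with equal images under $h_*$. It contains the diagonal, so it is an equivalence relation by Remark \ref{diag}.

Suppose $h_*g=h_*g'$. Then $(r_*g,r_*g')\in P_\varnothing$, so $(j_*r_*g,j_*r_*g')\in P$ by (\ref{exact}). The pairs $(g,j_*r_*g)$ and $(g',j_*r_*g')$ also lie in $P$. Hence $(g,g')\in P$.

Finally choose a based $\pi_1$-surjective map $h':CE\rightarrow Z'$, and put $\phi=(u'h')_*$ and $\psi=(v'h')_*$.
\end{proof}

The characterization is the following.

\begin{theorem}\label{main}
For a group $G$ the following are equivalent.
\begin{enumerate}
\item $G$ is isomorphic to the fundamental group of a Peano continuum.
\item $G$ is isomorphic to the fundamental group of a Peano continuum in $\mathbb{R}^4$ of dimension at most two.
\item There are endomorphisms $\phi,\psi$ of $\Gamma$ such that $G\cong\Gamma/N$, where $N$ is the normal closure of $\{\phi(g)\psi(g)^{-1}:g\in\Gamma\}$.
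\item There are normal subgroups $N_1,N_2$ of $\Gamma$ such that $\Gamma/N_1\cong\Gamma/N_2\cong\Gamma$ and $G\cong\Gamma/N_1N_2$.
\end{enumerate}
If $G$ carries a topology, then (1), (2) and (3) remain equivalent when the isomorphisms are required to be homeomorphisms. Here the fundamental groups and $\Gamma/N$ have their quotient topologies.
\end{theorem}

\begin{proof}
Clearly (2) implies (1).

Assume (1), and take $h,\phi,\psi$ from Theorem \ref{resolve}. Then $\ker h_*=N$ and $h_*$ is a quotient map. This gives (3), including the topology. The image of $(\phi,\psi)$ contains the diagonal, so $\phi$ and $\psi$ are onto. Let $N_1$ and $N_2$ be their kernels. An element $n$ lies in $N$ exactly when $(n,1)=(\phi(z),\psi(z))$ for some $z$. Thus $\phi(N_2)=N$, and $\Gamma/N_1N_2\cong\Gamma/N$. This gives (4).

Assume (4). Choose surjective endomorphisms of $\Gamma$ with kernels $N_1$ and $N_2$. Their pushout is $\Gamma/N_1N_2$. By Eda's theorem they are induced by based maps $CE\rightarrow CE$. The double mapping cylinder of these maps is a Peano continuum, and by van Kampen's theorem its fundamental group is the pushout. This gives (1).

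It remains to prove that (3) implies (2), including the topology. By Eda's theorem, $\phi$ and $\psi$ are induced by based maps. Let $M=CE\vee CE$. Let $u,v:M\rightarrow CE$ be the identity on the first copy and these two maps, respectively, on the second copy. Let $X$ be the double mapping cylinder, obtained from $M\times[0,1]$ by collapsing the bottom by $u$ and the top by $v$. It is a Peano continuum. Let $\iota:CE\rightarrow X$ be the inclusion of the first copy at level $1/2$, and base $X$ at $\iota(p)$.

Let $U_0$ be the complement of the top of $X$, and let $U_1$ be the complement of the bottom. The maps $u$ and $v$ induce homotopy equivalences $\rho_i:U_i\rightarrow CE$ with $\rho_i\iota=\mathrm{id}$. Also $U_0\cap U_1\simeq M$, and $\pi_1(M)=\Gamma*\Gamma$. By van Kampen's theorem, $\iota_*$ is onto with kernel $N$.

To identify the topology, suppose $\gamma_k\rightarrow\gamma_\infty$ in $L(X)$, and apply Remark \ref{subdiv} to $U_0$ and $U_1$. Each $b_j$ is the image of a fixed loop in $CE$. Each $[\gamma_{j,k}]$ equals $\iota_*[\rho_{i_j}\gamma_{j,k}]$, and the loops $\rho_{i_j}\gamma_{j,k}$ converge. Concatenating these loops shows that $\iota$ lifts sequences. By Remark \ref{quot}, the isomorphism $\Gamma/N\rightarrow\pi_1(X)$ is a homeomorphism.

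Finally we realize the homotopy type of $X$ in $\mathbb{R}^4$. Draw $M$ in $\mathbb{C}$ as the union of $CE$ and its mirror image in the vertical line through $p$. It consists of the axis $[-3,1]$ and semicircles over a null sequence of intervals $I$, each the middle third of a gap. For $x$ in the interior of such an $I$, let $x^+$ be the point of the semicircle above $x$.

Working separately over each gap, deform the identity of $M$ to a surjection which collapses every $I$ to a point. Precompose $u$ and $v$ with this map. This does not change the homotopy type of $X$. So we may assume that $u$ and $v$ are onto and are constant on every $I$.

We construct a homotopy $w_\tau:M\rightarrow\mathbb{C}$ from $u$ to $v$ such that
\begin{equation}\label{apart}
w_\tau(x)\neq w_\tau(x^+)\quad\text{for all such }x\text{ and all }0<\tau<1 .
\end{equation}
Each point of $CE$ is the origin of an open vertical ray missing $CE$. For $\tau\leq1/3$, let $w_\tau$ agree with $u$ outside the intervals $I$. For $x\in I$, let $w_\tau(x)$ be the point at distance $\tau\operatorname{dist}(x,\partial I)$ along a fixed such ray from the point $u(I)$. For $\tau\geq2/3$, do the same with $v$ and $1-\tau$. Then (\ref{apart}) holds in these ranges, because $w_\tau(x^+)\in CE$ and $w_\tau(x)\notin CE$.

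For $1/3\leq\tau\leq2/3$, interpolate linearly on the axis. To define $w_\tau$ on the semicircles we specify the differences $d_\tau(x)=w_\tau(x^+)-w_\tau(x)$. On the interior of each $I$, the functions $d_{1/3}$ and $d_{2/3}$ have no zeros, so they have continuous logarithms. Put
\[
d_\tau=\exp\bigl((2-3\tau)\log d_{1/3}+(3\tau-1)\log d_{2/3}\bigr).
\]
Then $0<|d_\tau|\leq\max(|d_{1/3}|,|d_{2/3}|)$. The upper bound tends to $0$ at the endpoints of each $I$, and it tends to $0$ uniformly on $I$ as the length of $I$ tends to $0$. So the homotopy is continuous and satisfies (\ref{apart}).

Now consider the map
\[
M\times[0,1]\rightarrow\mathbb{C}\times\mathbb{R}\times\mathbb{R},\qquad
(z,\tau)\mapsto\bigl(w_\tau(z),\ \tau(1-\tau)\operatorname{Re}z,\ \tau\bigr).
\]
Two distinct points of $M$ with the same real part form a pair $\{x,x^+\}$. So by (\ref{apart}) this map is injective for $0<\tau<1$. At $\tau=0$ and $\tau=1$ it makes exactly the identifications given by $u$ and $v$. It therefore embeds $X$ in $\mathbb{R}^4$. Since $X$ is the union of two copies of $CE$ and $M\times(0,1)$, the countable closed sum theorem gives $\dim X\leq2$.
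\end{proof}

We end by considering which other spaces can play the part of $CE$.

\begin{remark}\label{other}
Theorems \ref{resolve} and \ref{main} remain true if $CE$ is replaced by any one-dimensional Peano continuum containing it, such as the Menger curve or the Sierpi\'nski carpet. They are false if $CE$ is replaced by $HE$.
\end{remark}

\begin{proof}
Let $E\supset CE$ be such a continuum. A map from a closed subset of a one-dimensional compact metric space into a Peano continuum extends over the whole space \cite[\S53]{Kur}. So $E$ retracts onto $CE$, and Remark \ref{retract} holds for $E$. This is the only property of $CE$, besides being a Peano continuum, used in Theorem \ref{resolve}. The proofs that (3) and (4) imply (1) apply to $E$ once an arc is attached at its base point. The equivalence of (1) and (2) does not mention $CE$.

For the last assertion it suffices to show that $\Gamma$ is not a quotient of $\pi_1(HE)$; compare the result of Eda quoted in \cite[Section 1]{CKKS}. By Eda's theorem, a surjection would give a $\pi_1$-surjective map $u:HE\rightarrow CE$. Choose a basic interval such that the part $E'$ of $CE$ over it misses the image of the wedge point of $HE$. Let $\rho:CE\rightarrow E'$ be the retraction which is constant on each side of $E'$. Then $\rho u$ is constant on all but finitely many circles, so $(\rho u)_*$ has finitely generated image. But $(\rho u)_*$ is onto, and $\pi_1(E')\cong\Gamma$ is uncountable.
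\end{proof}

\begin{thebibliography}{99}

\bibitem{BF} J. Brazas and P. Fabel, \emph{On fundamental groups with the quotient topology}, J. Homotopy Relat. Struct. 10 (2015), 71--91.

\bibitem{Brown} R. Brown, \emph{Topology and Groupoids}, BookSurge, 2006.

\bibitem{CKKS} A. Call, L. Kennedy, C. Kent and S. Starr, \emph{Fundamental groups of berberings of Peano continua}, arXiv:2612.02239.

\bibitem{CC} J. W. Cannon and G. R. Conner, \emph{On the fundamental groups of one-dimensional spaces}, Topology Appl. 153 (2006), 2648--2672.

\bibitem{Corson} S. M. Corson, \emph{On definable subgroups of the fundamental group}, arXiv:1610.00145.

\bibitem{Dran} A. N. Dranishnikov, \emph{Universal Menger compacta and universal mappings}, Math. USSR-Sb. 57 (1987), 131--149.

\bibitem{DR} A. N. Dranishnikov and D. Repov\v{s}, \emph{Embedding up to homotopy type in Euclidean space}, Bull. Austral. Math. Soc. 47 (1993), 145--148.

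\bibitem{DV} J. Dydak and \v{Z}. Virk, \emph{An alternate proof that the fundamental group of a Peano continuum is finitely presented if the group is countable}, Glas. Mat. 46 (2011), 505--511.

\bibitem{Eda} K. Eda, \emph{Homotopy types of one-dimensional Peano continua}, Fund. Math. 209 (2010), 27--42.

\bibitem{Fabel} P. Fabel, \emph{Multiplication is discontinuous in the Hawaiian earring group (with the quotient topology)}, Bull. Pol. Acad. Sci. Math. 59 (2011), 77--83.

\bibitem{Kur} K. Kuratowski, \emph{Topology}, Vol. II, Academic Press, 1968.

\bibitem{Mih} K. A. Mihailova, \emph{The occurrence problem for direct products of groups}, Dokl. Akad. Nauk SSSR 119 (1958), 1103--1105.

\bibitem{Shelah} S. Shelah, \emph{Can the fundamental (homotopy) group of a space be the rationals?}, Proc. Amer. Math. Soc. 103 (1988), 627--632.

\bibitem{Virk} \v{Z}. Virk, \emph{Realizations of countable groups as fundamental groups of compacta}, arXiv:0810.3412.

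\end{thebibliography}

\end{document}
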